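\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[No selection principle for transport equations]
{There is no selection principle for transport equations with H\"older fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several regularizations are known not to single out a solution of the transport equation with a rough divergence-free field. We prove that no rule can do so in a coherent way. There is a divergence-free field on $\T^2$, of class $C^\alpha$ for every $\alpha<1$, for which no choice of solutions is at once causal, consistent under restarting, and linear with the energy inequality. The last requirement can be traded for the comparison principle and invariance under changes of units. We also give a version for autonomous fields on $\T^3$.
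\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{e:TE}
\begin{cases}
\partial_t\theta+\dv(b\,\theta)=0\\
\theta(0,\cdot)=\theta_{in}
\end{cases}
\end{equation}
on $[0,\infty)\times\T^d$, where $d\ge2$ and $b$ is bounded and divergence free. By a \emph{solution} we always mean a distributional solution which is weakly continuous in time with values in $L^2(\T^d)$.

Bounded solutions are unique when $b$ is Lipschitz, Sobolev \cite{DL} or $BV$ \cite{Am} in space, and they need not be unique below one derivative \cite{Ai,De}. One would then like a principle which tells the right solution from the others, as the entropy condition does for scalar conservation laws. So far the candidates have been tested one at a time. Ciampa, Crippa and Spirito \cite{CCS20} showed that different smoothings of an unbounded field can have different limits. De Lellis and Giri \cite{DG} did the same for a bounded autonomous field, and left open whether a canonical regularization does better. Colombo, Crippa and Sorella \cite{CCS23} ruled out convolution and vanishing diffusivity for H\"older fields; see also \cite{HT,GGS}.

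Each of these results discards a procedure, and none excludes that some other principle works. In fact, after positive results for special classes of fields such as \cite{MPS}, Pitcho \cite{Pi} recently found a principle for all fields which are locally $L^1_tBV_x$ outside a closed countable set of times. For such fields there is exactly one incompressible Markov measure on integral curves, and it selects the only bounded solution with nonincreasing energy. This class contains the planar field of \cite{DG} and the field of \cite{CCS23}.

We show that for general H\"older fields there is no principle at all, as soon as it is asked to have three basic properties. Let $E$ be either $L^2(\T^d)$ or $L^\infty(\T^d)$. Let $\mathcal B$ be a class of fields which contains, together with $b$, its time shifts $b(s+\cdot)$, $s\ge0$. A \emph{selection principle} on $\mathcal B$ is a family of maps $S^b_t:E\to E$, for $b\in\mathcal B$ and $t\geq 0$, such that $t\mapsto S^b_t\theta_{in}$ solves \eqref{e:TE} and the following hold.
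\begin{itemize}
\item[(S1)] \emph{Causality.} If $b=b'$ on $[0,t]\times\T^d$, then $S^b_t=S^{b'}_t$.
\item[(S2)] \emph{Restarting.} $S^b_{s+t}=S^{b(s+\cdot)}_t\circ S^b_s$.
\item[(S3)] \emph{Stability.} One of the following two alternatives holds.
\begin{itemize}
\item[(a)] Every $S=S^b_t$ is linear and satisfies $\|S\theta\|_{L^2}\le\|\theta\|_{L^2}$.
\item[(b)] Every $S=S^b_t$ is order preserving and satisfies $S(\lambda\theta+c)=\lambda S\theta+c$ for all $\lambda,c\in\R$.
\end{itemize}
\end{itemize}
Thus the solution does not depend on the future of the field, and stopping and starting again does not change it. Alternative (b) allows nonlinear rules, provided they obey the comparison principle and do not depend on the units in which $\theta$ is measured. We ask for no symmetry in space, no continuity or measurability in $b$, and no link with any approximation scheme. Our main result is the following.

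\begin{theorem}\label{t:main}
Let $d\ge2$. There is a divergence-free field $b$ on $[0,\infty)\times\T^d$ such that
\begin{itemize}
\item[(i)] $b\in C^\alpha([0,\infty)\times\T^d)$ for every $\alpha<1$;
\item[(ii)] $b$ vanishes for $t\notin[\frac14,\frac34]$ and is smooth outside a closed set of times of measure zero;
\item[(iii)] there is no selection principle on the class $\{b(s+\cdot):s\ge0\}$.
\end{itemize}
In particular, for $0<\alpha\le 1$, the class of divergence-free $C^{0,\alpha}$ fields admits a selection principle if and only if $\alpha=1$.
\end{theorem}

The theorem fails without (S2). If we mollify $b$ in space and take the weak limit of the solutions along a fixed ultrafilter, we get a rule for all bounded fields which satisfies (S1) and both alternatives of (S3). So the mere lack of convergence of a regularization can always be repaired. For our field, passing to a subsequence does not help.

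\begin{corollary}\label{c:main}
Let $b$ be the field of Theorem \ref{t:main}.
\begin{itemize}
\item[(i)] Let $\varepsilon_n\downarrow0$ and let $T^n_{s,t}$ be the solution operators, from time $s$ to time $t$, of
\[
\partial_t\theta+\dv\big((b*\varphi_{\varepsilon_n})\theta\big)=0\qquad\text{or of}\qquad
\partial_t\theta+\dv(b\,\theta)=-\varepsilon_n(-\Delta)^\beta\theta,
\]
where $\varphi$ is any mollifier in space and $\beta\ge1$. Suppose that $T^n_{s,t}\to T_{s,t}$ in the weak operator topology of $L^2$ for all $0\le s<t\le 1$. Then $T_{s,u}\ne T_{t,u}T_{s,t}$ for some $s<t<u$.
\item[(ii)] Consider the probability measures on integral curves of $b$ which have the Markov property and whose marginal at each time is Lebesgue measure. Their number is not one.
\end{itemize}
\end{corollary}

For $d=2$ the field is supported inside the unit square and can be viewed on $\R^2$. Hence (ii) answers in the negative the question raised in \cite[Remark 1.5]{Pi}, whether the existence and uniqueness theorem of that paper extends to uncountable sets of singular times.

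For autonomous fields causality is an empty condition, and locality takes its place.

\begin{theorem}\label{t:aut}
Let $d\ge3$. There is an autonomous divergence-free field $v$ on $\T^d$, of class $C^\alpha$ for every $\alpha<1$, for which no semigroup of solution maps $S_t:E\to E$ satisfies both {\rm(S3)} and the following condition.
\begin{itemize}
\item[(S1$'$)] Let $\Gamma_t$ be the set of points reached at time $t$ by integral curves of $v$ which start in the support of $\theta$. Then $S_t\theta$ vanishes outside $\Gamma_t$. If moreover $v(\cdot+h)=v$ in a neighborhood of $\bigcup_{r\le t}\Gamma_r$, then $S_t[\theta(\cdot-h)]=(S_t\theta)(\cdot-h)$.
\end{itemize}
\end{theorem}

Theorem \ref{t:aut} is obtained, as in \cite{DG}, by turning time into a space variable, so most of the work is in dimension two. The field $b$ is a recursive program which acts on the digits of the point $x$. Its $k$-th routine calls the $(k+1)$-th many times, and a selection principle has to respond to all these calls in the same way. From its response to the $k$-th routine we extract a contraction $H_k$, and we show that
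\[
H_k=\sigma_k\,G_k(H_{k+1}).
\]
Here the $\sigma_k=\pm1$ are digits of $x$, the $G_k$ are polynomials, and $H_{k+1}$ cannot see $\sigma_1,\dots,\sigma_k$. The polynomials force $H_k$ to behave like a sign. Then $H_1$ would be essentially the infinite product $\sigma_1\sigma_2\cdots$ of independent signs, which does not exist as a measurable function.

This last obstruction is the one behind Tsirelson's equation without strong solutions \cite{Ts,Yo}; a related use of nonmeasurability occurs in game theory \cite{Si}. Sending information to infinitely small scales and then reversing the field comes from \cite{De,DG}. Permutations of squares are built from exchanges as in \cite{Sh}, with stream functions of constant period as in \cite{YZ,EZ}. The polynomials come from the persistent random walk of \cite{Ka}.

Some questions remain. We do not know whether (S1$'$) can be removed from Theorem \ref{t:aut} in case (b), nor whether the comparison principle alone is enough in (S3). Our results also say nothing against selections in the style of Krylov \cite{Kr}, which optimize over the whole future and are designed to give (S2) only.

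\section{Construction of the time-dependent field}\label{s:field}

In this section $d=2$. We first fix the numerical parameters, then show how a smooth flow can permute digits, and finally assemble the field.

\subsection{Step 1. A sequence of polynomials}
Let $\D\subset\mathbb C$ be the closed unit disk. For $N\ge2$ let $\mathcal L_N$ be the complex $L^2$ space of the uniform probability on $\Z_{2N}\times\{\pm1\}$. Its elements are the functions $F(z,y)=f(z)+g(z)y$. For $h\in\D$ define
\[
(LF)(z,y)=F(z-y,y),\qquad M_h(f+gy)=f+hgy.
\]
Both operators are contractions. Let $\chi(z)=1$ for $0\le z<N$ and $\chi(z)=-1$ for $N\le z<2N$, and set
\begin{equation}\label{e:p}
p_N(h)=-\big\langle(M_hL)^N\chi,\chi\big\rangle.
\end{equation}
This is a polynomial with real coefficients which maps $\D$ into $\D$. Since $L^N\chi=-\chi$, we have $p_N(1)=1$.

We claim that, as $N\to\infty$, $p_N\to-1$ uniformly on $\D\cap\{\operatorname{Re}h\le0\}$. For such $h$ the number $\lambda=h/(h-1)$ satisfies $|\lambda|\le1$ and $h(\lambda-1)=\lambda$. Given a smooth $1$-periodic function $\phi$, put
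\[
F(z,y)=\phi\Big(\frac z{2N}\Big)+\frac{\lambda y}{2N}\,\phi'\Big(\frac z{2N}\Big).
\]
By Taylor's formula, $L$ replaces $\lambda$ by $\lambda-1$ in this expression, up to an error $O(N^{-2})$. Hence $\|M_hLF-F\|=O(N^{-2})$ and $\|(M_hL)^NF-F\|=O(N^{-1})$, with constants which depend only on $\phi$. It follows that
\[
|p_N(h)+1|\le2\,\|\chi-\phi(\cdot/2N)\|+O(N^{-1}).
\]
The upper limit of the right-hand side is as small as we wish if $\phi$ is a good approximation of the square wave. This proves the claim.

Set $\delta_1=\frac18$. Given $\delta_k$, we can now choose first a power of two $N_k\ge2$, and then $\delta_{k+1}\in(0,\delta_k]$, so that $G_k:=p_{N_k}$ has the following property.
\begin{itemize}
\item[(G)] Let $h\in\D$. If $\operatorname{Re}h\le0$, then $|G_k(h)+1|\le\delta_k$. If $|h-1|\le\delta_{k+1}$, then $|G_k(h)-1|\le\delta_k$.
\end{itemize}
We define $r_k$ and $m_k$ by
\[
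2^{r_k}=2N_k,\qquad m_0=1,\qquad m_k=4N_k^2\,m_{k-1}.
\]
Note that $r_k+2\le2N_k\le\sqrt{m_k}$ and $m_{k+1}\ge 16 m_k>m_k+r_k+1$.

\subsection{Step 2. Digits, moves and gates}
Let $q_j=2^{j+1}$, $\ell_0=1$ and $\ell_j=\ell_{j-1}/q_j$, so that $\ell_j\le2^{-j^2/2}$. A \emph{$j$-cell} is a closed square of side $\ell_j$ with vertices in $\ell_j\Z^2$. Its \emph{core} consists of its points at distance at least $\ell_{j+1}$ from its boundary. Consider the compact set
\[
C=\Big\{\sum_{j\ge1}\ell_jd_j\ :\ d_j\in\{1,\dots,q_j-2\}^2\Big\}.
\]
A point of $C$ determines its digits $d_j$, and for every $j$ it lies in the core of a $j$-cell. The union $K_n$ of the $n$-cells which meet $C$ has measure $\prod_{j\le n}(1-2^{-j})^2$. Therefore
\begin{equation}\label{e:K}
|C|>0,\qquad|K_n\setminus C|\le2^{1-n}.
\end{equation}
Each digit takes an even number of values. Through a fixed bijection we write $d_j=(a_j,w_j)$, where $a_j\in\{0,1\}$ is the \emph{$j$-th bit} and $w_j$ ranges over a finite set. Under normalized Lebesgue measure on $C$, all the $a_j$ and $w_j$ are independent and uniformly distributed.

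\smallskip
\emph{Half turns.} On $(-\frac12,\frac12)^2$ let $\psi(x)=\cos\pi x_1\cos\pi x_2$. For $0<e<1$ the curve $\{\psi=e\}$ is a closed orbit of $\nabla^\perp\psi$, along which $|\dot x_1|=\pi(\cos^2\pi x_1-e^2)^{1/2}$. The substitution $\sin\pi x_1=\sqrt{1-e^2}\,\sin\vartheta$ shows that its period is
\[
P(e)=\frac4{\pi^2}\int_0^{\pi/2}\big(\cos^2\vartheta+e^2\sin^2\vartheta\big)^{-1/2}\,d\vartheta.
\]
The function $P$ is smooth on $(0,1]$, with $P(e)\lesssim e^{-1}$ and $|P'(e)|\lesssim e^{-2}$. Since $\nabla^\perp\psi$ is odd, half a period takes $x$ to $-x$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$. For $0<\varepsilon<\frac12$ the field
\[
u_\varepsilon=\tfrac12\,\zeta(\psi/\varepsilon^2)\,P(\psi)\,\nabla^\perp\psi
\]
is smooth, divergence free and compactly supported in the open square, and $\|u_\varepsilon\|_{C^1}\lesssim\varepsilon^{-4}$. At distance at least $\varepsilon$ from the boundary we have $\psi\ge4\varepsilon^2$, so there its time-one map is $x\mapsto-x$.

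\smallskip
\emph{Moves.} Take two $j$-cells with a common side and let $\varepsilon=1/(2q_{j+1})$. Using affine images of $u_\varepsilon$, give a half turn to their union, and then a half turn to each of the two cells. This exchanges the two cores by translations. A \emph{move of generation $j$} performs such an exchange simultaneously in a family of pairs of $j$-cells with disjoint interiors. The family may be empty, and then the move is \emph{idle}. We let a move last a time $\tau_j\le1$, to be chosen in Step 4, and we switch the half turns on and off by fixed smooth profiles, so that the field vanishes near both ends of the time interval. The time reversal of a move (reflect time and change the sign of the field) is also called a move. The field $u$ of a move satisfies $\|u\|_{C^0}\lesssim2^{4j}\ell_j\tau_j^{-1}$ and $\|\nabla_{t,x}u\|_{C^0}\lesssim2^{4j}\tau_j^{-2}$. By interpolation,
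\begin{equation}\label{e:holder}
\|u\|_{C^\alpha_{t,x}}\lesssim2^{4j}\,\tau_j^{-2}\,\ell_j^{1-\alpha}.
\end{equation}

\smallskip
\emph{Gates.} Let $i\le j$, let $\varpi$ be a permutation of $\{0,1\}^{j-i+1}$, and let $C'\subset C$ be defined by conditions on $d_1,\dots,d_{i-1}$. An $(i-1)$-cell which meets $C'$ consists of $n=(q_i\cdots q_j)^2$ cells of generation $j$. Permute those which meet $C$ by applying $\varpi$ to $(a_i,\dots,a_j)$, and leave the others in place. List the $n$ cells so that consecutive ones share a side. Our permutation is then a product of at most $n^2$ transpositions of consecutive cells. We carry these out by moves, simultaneously in all the $(i-1)$-cells which meet $C'$. If $\varpi$ is the identity we use one idle move. We call this sequence of moves a \emph{gate on $C'$ with window $[i,j]$}. It has the following properties.
\begin{itemize}
\item[(P)] The gate consists of at most $2^{4(j+1)(j-i+1)}$ moves of generation $j$. Its field is supported in the interiors of the $(i-1)$-cells which meet $C'$. Its flow map is an area preserving diffeomorphism which maps $C$ onto $C$. It fixes the points of $C\setminus C'$, and on $C'$ it applies $\varpi$ to $(a_i,\dots,a_j)$ and changes no other coordinate.
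\end{itemize}
A \emph{swap} is a gate with window $[j-1,j]$ which interchanges $a_{j-1}$ and $a_j$.

\subsection{Step 3. The recursive program}
For each $k\ge1$ we reserve the bits with indices $m_k,\dots,m_k+r_k$ and read from them a \emph{sign} and a \emph{counter},
\[
\sigma_k=(-1)^{a_{m_k}},\qquad z_k=\sum_{i=1}^{r_k}2^{r_k-i}a_{m_k+i}\in\Z_{2N_k}.
\]
The leading bit of the counter gives $y_k=(-1)^{a_{m_k+1}}=\chi(z_k)$. We collect in $\xi$ all the $w_j$ and all the bits which have not been reserved, and we set
\[
\omega_k=(\xi,\sigma_k,\sigma_{k+1},\dots),\qquad
C_k=\{x\in C:(\sigma_l,z_l)=(1,0)\text{ for all }l<k\}.
\]
Then $\omega_k,z_k,z_{k+1},\dots$ are independent coordinates on $C_k$. Let $D_k$ be the union of the $(m_k-1)$-cells which meet $C_k$. We have $D_k\cap C=C_k$ and $D_{k+1}\subset D_k$.

We define four kinds of \emph{blocks of level $k$}. All are made of gates on $C_k$ whose windows begin at an index at least $m_k$ and contain at most $r_k+2$ indices.

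\begin{itemize}
\item $\mathsf A_k$ performs $z_k\mapsto z_k+y_{k+1}$. We bring the bit of index $m_{k+1}+1$ to the position $m_k+r_k+1$ by consecutive swaps, apply one gate with window $[m_k,m_k+r_k+1]$, and undo the swaps.

\item $\mathsf B_k$ is one gate, which adds $N_k$ to $z_k$ if $\sigma_k=1$ and does nothing if $\sigma_k=-1$. It turns $y_k$ into $-\sigma_ky_k$.

\item For $c=(\sigma,z)\in\{\pm1\}\times\Z_{2N_k}$, the gate $\mathsf P_{k,c}$ performs $(\sigma_k,z_k)\mapsto(\sigma\sigma_k,z_k-z)$, and the gate $\mathsf P_{k,c}^{-1}$ performs the inverse permutation. Thus $\mathsf P_{k,c}$ carries the \emph{slice} $C_k\cap\{(\sigma_k,z_k)=c\}$ onto $C_{k+1}$.

\item $\mathsf R_k$ will serve to erase information. Let $I_k$ be the set of indices of the bits of $z_{k+1},z_{k+2},\dots$, with the leading bit of $z_{k+1}$ left out. Let $i_1<i_2<\cdots$ be the positive integers outside $I_k$. For $n=1,2,\dots$ in turn, bring the bit in position $i_n$ to position $n$ by consecutive swaps. Call this infinite sequence of swaps $\mathsf F_k$. The swap with window $[j-1,j]$ is used only at stages $n<j$, hence fewer than $j$ times. The block $\mathsf R_k$ consists of $\mathsf F_k$, then the identity gate with window $[m_k,m_k]$, and then the time reversal of $\mathsf F_k$.
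\end{itemize}

The routines $\mathsf W_k$ are given by the following rule, to be read from left to right:
\begin{equation}\label{e:W}
\mathsf W_k=\Big[\ \mathsf A_k\ \prod_c\big(\mathsf P_{k,c}\ \mathsf W_{k+1}\ \mathsf P_{k,c}^{-1}\big)\ \mathsf R_k\ \Big]^{N_k}\ \mathsf B_k .
\end{equation}
The product runs over the $4N_k$ values of $c$ in a fixed order. So $\mathsf W_k$ contains $4N_k^2$ copies of $\mathsf W_{k+1}$, and $\mathsf W_1$ contains $m_{k-1}$ copies of $\mathsf W_k$. The product over $c$ feeds the slices, one after another, to the same routine at the same place. This is what hides $\sigma_k$ and $z_k$ from $\mathsf W_{k+1}$.

\subsection{Step 4. Schedule and H\"older estimates}
Substituting \eqref{e:W} into itself indefinitely turns $\mathsf W_1$ into a countable, totally ordered set of moves. We count them.

Apart from the copies of $\mathsf W_{k+1}$, a copy of $\mathsf W_k$ has at most $12N_k^2$ blocks. Each of them has at most $3j$ gates whose window ends at $j$, and it has none unless $m_k\le j$. Therefore
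\begin{equation}\label{e:count}
\#\{\text{gates of $\mathsf W_1$ whose window ends at }j\}\le\sum_{k:\,m_k\le j}9j\,m_k\le18j^2 .
\end{equation}
Every window $[i,j]$ that occurs satisfies $j-i+1\le\sqrt i$. By (P), the number of moves of generation $j$ is at most $18j^22^{4(j+1)\sqrt j}$. We choose $\tau_j=2^{-\Lambda j^{3/2}}$, with $\Lambda$ so large that the total duration of all moves is at most $\frac12$.

Let each move start at the time $\frac14$ plus the total duration of the moves which precede it. The open time intervals of the moves are disjoint. We let $b$ be the field of the move on each of them, and $b=0$ at all other times. For each $\alpha<1$ the right-hand side of \eqref{e:holder} is bounded in $j$, because $\ell_j\le2^{-j^2/2}$. Since the moves have disjoint supports, $b\in C^\alpha$. The intervals of the moves fill up, except for a closed null set, an interval contained in $[\frac14,\frac34]$. This proves (i) and (ii) of Theorem \ref{t:main}.

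We call $t\in(0,1)$ a \emph{rest time} if $b$ vanishes identically for all times near $t$. Every block and every $\mathsf W_k$ has a first and a last move, so we have the following.
\begin{itemize}
\item[(W)] Each copy of a block or of $\mathsf W_k$ occupies a time interval whose endpoints are rest times. The midpoint of a copy of $\mathsf R_k$ is also a rest time. On any two copies of $\mathsf W_k$ the field is the same up to a time shift. During a copy of $\mathsf W_k$ it vanishes outside $D_k$ and on the boundary of every $(m_k-1)$-cell.
\end{itemize}

\section{Proofs of Theorem \ref{t:main}, Corollary \ref{c:main} and Theorem \ref{t:aut}}

All three statements follow from the next proposition. Steps 5 to 8 prove it for $d=2$. For $d>2$ we extend $b$ by zero components, independently of the additional variables; this case is treated in Step 9.

\begin{proposition}\label{p:key}
There is no family of maps $T_{s,t}:E\to E$, indexed by the pairs of rest times $s<t$, such that
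\begin{itemize}
\item[(T1)] for each $\rho\in E$, some solution on $[s,t]$ equals $\rho$ at time $s$ and $T_{s,t}\rho$ at time $t$;
\item[(T2)] $T_{s,u}=T_{t,u}\circ T_{s,t}$;
\item[(T3)] $T_{s,t}=T_{s+\tau,t+\tau}$ whenever both are defined and $b(\cdot+\tau)=b$ on $[s,t]$;
\item[(T4)] either all the $T_{s,t}$ satisfy {\rm(a)} of {\rm(S3)}, or all of them satisfy {\rm(b)}.
\end{itemize}
\end{proposition}

\subsection{Step 5. Properties shared by all solutions}
We begin with the block $\mathsf R_k$.
\begin{itemize}
\item[(U)] Let a copy of $\mathsf R_k$ occupy $[s,u]$ and let $t$ be the midpoint. There is a linear isometry $U$ of $L^2(\T^2)$ such that $\rho(t)=U^*\rho(s)$ for every solution on $[s,t]$, and $\rho(t)=U^*\rho(u)$ for every solution on $[t,u]$. If $f$ vanishes outside $C_k$, so does $UU^*f$, and on $C_k$ it is the average of $f$ over the bits with index in $I_k$.
\end{itemize}
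Indeed, let $\mathsf F_k$ end at time $t'$. The field is smooth on $[s,t')$ and vanishes on $[t',t]$. As it is bounded, its flow converges uniformly, at time $t'$, to a continuous measure preserving map $\Phi$. Put $Uf=f\circ\Phi$. Solutions are transported by the flow on $[s,t')$, and weak continuity gives $\rho(t)=U^*\rho(s)$. The statement on $[t,u]$ follows by reflecting time, since $b(t+r)=-b(t-r)$. The operator $UU^*$ is the conditional expectation given $\Phi$. On $C_k$ the map $\Phi$ keeps the $w_j$ and replaces the sequence $(a_n)$ by $(a_{i_n})$. In particular $\Phi(C_k)\subset C_k$, and so $\Phi^{-1}(C_k)=C_k$ up to a null set, because $\Phi$ preserves measure. The last assertion of (U) follows.

Next, nothing leaks out of $C$.
\begin{itemize}
\item[(C1)] Suppose that neither of the times $s<t$ is interior to the time interval of a gate. If a solution on $[s,t]$ vanishes outside $C$ at time $s$, it does so at time $t$.
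\end{itemize}
Let $e(r)=\int_{\T^2\setminus C}|\rho(r)|$ and fix $n$. A window which begins at an index at most $n$ ends at an index at most $2n$. By \eqref{e:count} there are $O(n^3)$ gates with such a window. By (P), $e$ has the same value at the beginning and at the end of each of them. The rest of $[s,t]$ consists of $O(n^3)$ intervals on which $b$ is supported in $K_n$. On each of these intervals $\rho$ is constant in time outside $K_n$, so $e$ grows by at most $|K_n\setminus C|^{1/2}\sup_r\|\rho(r)\|_{L^2}$. By \eqref{e:K} we get $e(t)\le e(s)+O(n^32^{-n/2})$, and we let $n\to\infty$.

Finally, $\mathsf W_k$ does not move mass between different values of $\omega_k$.
\begin{itemize}
\item[(C2)] Let a copy of $\mathsf W_k$ occupy $[s,t]$, and let $\rho$ be a solution on $[s,t]$ which vanishes outside $C$ at time $s$. Then $\int_A\rho(t)=\int_A\rho(s)$ for every set $A\subset C_k$ which is measurable with respect to $\omega_k$.
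\end{itemize}
It suffices to treat sets $A$ defined by coordinates of $\omega_k$ of index at most $n$, for a fixed $n$. By (C1), $\rho$ vanishes outside $C$ at the endpoints of all blocks in $[s,t]$.

Suppose first that $m_k>n$. Then $A=A'\cap C$, where $A'$ is a union of $(m_k-1)$-cells. Test the equation with $\one_{A'}*\varphi_\varepsilon$, where $\varphi$ is a standard mollifier. The gradient of this function is $O(\varepsilon^{-1})$ and is supported within distance $O(\varepsilon)$ of $\partial A'$. There $|b|=O(\varepsilon^{3/4})$, by (W) and H\"older continuity. Hence $\|b\cdot\nabla(\one_{A'}*\varphi_\varepsilon)\|_{L^2}=O(\varepsilon^{1/4})$, and $\int_{A'}\rho$ is constant in time.

For the remaining $k$ we use downward induction, going through \eqref{e:W}. The blocks $\mathsf A_k$ and $\mathsf B_k$ map $A$ onto itself. Across $\mathsf R_k$ the integral over $A$ is unchanged by (U), since $U^*\rho$ is the same at both ends and $UU^*\one_A=\one_A$. The gate $\mathsf P_{k,c}$ maps $A$ onto a set $\tilde A$ of the same type. The following copy of $\mathsf W_{k+1}$ preserves the integral over $\tilde A\cap C_{k+1}$ by the inductive hypothesis. It does not change $\rho$ on $\tilde A\setminus C_{k+1}$, which lies outside $D_{k+1}$. Then $\mathsf P_{k,c}^{-1}$ maps $\tilde A$ back onto $A$. This proves (C2).

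\subsection{Step 6. The contractions $H_k$}
From now on we assume that a family as in Proposition \ref{p:key} exists. By (W) and (T3), it assigns the same map $T_k$ to all copies of $\mathsf W_k$.

In case (b) the maps fix constants, so they preserve $L^\infty$ and we may take $E=L^\infty$. We shall use an observation of Crandall and Tartar \cite{CT}. If $T$ is order preserving, and $\int_AT\rho=\int_A\rho$ for all $\rho$ in a lattice of functions, then for $\rho,\rho'$ in that lattice
\begin{equation}\label{e:CT}
\int_A|T\rho-T\rho'|\le\int_A\big(T(\rho\vee\rho')-T(\rho\wedge\rho')\big)=\int_A|\rho-\rho'|.
\end{equation}
Similarly, for $T=T_{s,t}$, the inequality $(T\rho-c)_+\le T(\rho\vee c)-c$ and conservation of mass give $\int(T\rho-c)_+\le\int(\rho-c)_+$. Applying this to $\pm\rho$ and integrating over $c>0$, we see that the bound
\begin{equation}\label{e:energy}
\|T_{s,t}\rho\|_{L^2}\le\|\rho\|_{L^2}
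\end{equation}
holds in case (b) as well as in case (a).

The family has no freedom on the blocks. Across a gate it transports $\rho$ by the flow, by (T1). For a copy of $\mathsf R_k$, in the notation of (U), we have $T_{s,t}=U^*$. Moreover $g=T_{t,u}f$ satisfies $U^*g=f$, and so $\|g-Uf\|^2=\|g\|^2-\|f\|^2\le0$ by \eqref{e:energy}. Thus (T2) gives
\begin{equation}\label{e:R}
T_{s,u}=UU^* .
\end{equation}

We turn to $T_k$. First,
\begin{equation}\label{e:local}
T_k\rho=\rho\,\one_{\T^2\setminus D_k}+T_k(\rho\,\one_{D_k}).
\end{equation}
Indeed $T_k\rho=\rho$ outside $D_k$ for every $\rho$, by (W). In case (a) this and \eqref{e:energy} show that $T_k$ fixes every function which vanishes on $D_k$, and \eqref{e:local} follows by linearity. In case (b) we note that $T_k$ preserves the integral over $D_k$, and we apply \eqref{e:CT} with $A=D_k$.

Functions on $C_k$ will be extended by zero, and $\E$ will refer to normalized Lebesgue measure on $C_k$. Let $\mathcal H_k$ be the space of square integrable functions of $\omega_k$.
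\begin{itemize}
\item[(H)] There is a linear contraction $H_k$ of $\mathcal H_k$ with the following property. If $f,g\in\mathcal H_k\cap E$, then $T_k(f+gy_k)$ vanishes outside $C_k$ and
\[
\E\big[T_k(f+gy_k)\,\big|\,\omega_k,y_k\big]=f+(H_kg)\,y_k .
\]
\end{itemize}
The function $\rho=T_k(f+gy_k)$ vanishes outside $C\cap D_k=C_k$ by (C1) and (W). Its conditional expectation given $(\omega_k,y_k)$ is $\E[\rho\,|\,\omega_k]+\E[y_k\rho\,|\,\omega_k]\,y_k$, and the first term equals $f$ by (C2). It remains to study the second.

In case (a), (C2) gives $\langle T_kf,f\rangle=\|f\|^2$, so $T_kf=f$ by \eqref{e:energy}. By linearity, (H) holds with $H_kg=\E[y_kT_k(gy_k)\,|\,\omega_k]$, extended by continuity.

In case (b), constants are solutions, so by (C2) we can use \eqref{e:CT} for the lattice of bounded functions which are constant outside $C$, and for any $\omega_k$-measurable $A\subset C_k$. If $f=c$ and $g=\lambda$ are constant on such a set $A$, we compare $f+gy_k$ with $c+\lambda y_k$ and find that $\rho=c+\lambda T_ky_k$ on $A$. Hence $\rho=f+g\,T_ky_k$ on $C_k$ when $f$ and $g$ are simple functions. By \eqref{e:CT} and approximation the same holds for all bounded $f$ and $g$. So $H_k$ is the multiplication by $\E[y_kT_ky_k\,|\,\omega_k]$, and this function takes values in $[-1,1]$ because $T_k$ is order preserving.

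\subsection{Step 7. The recursion}
Since $\omega_k$ consists of $\sigma_k$ and $\omega_{k+1}$, we can let $H_{k+1}$ act on $\mathcal H_k$, separately for each value of $\sigma_k$. We claim that
\begin{equation}\label{e:rec}
H_k=\sigma_k\,G_k(H_{k+1}).
\end{equation}
By (T2) we may compute $T_k$ by going through the finite list \eqref{e:W}. Suppose that at the beginning of one of the $N_k$ rounds the density vanishes outside $C_k$ and is a function of $(\omega_k,z_k,y_{k+1})$. We view it as an element of $\mathcal H_k\otimes\mathcal L_{N_k}$, with $z=z_k$ and $y=y_{k+1}$.

The block $\mathsf A_k$ acts as the operator $L$ of Step 1. Write the result as $f+gy_{k+1}$, where $f$ and $g$ depend on $(\omega_k,z_k)$. On the slice with label $c$ they reduce to functions $f_c,g_c$ of $\omega_{k+1}$. By \eqref{e:local}, the sequence $\mathsf P_{k,c}\mathsf W_{k+1}\mathsf P_{k,c}^{-1}$ changes the density only on this slice. If we identify the slice with $C_{k+1}$ through $\mathsf P_{k,c}$, the new density there is $T_{k+1}(f_c+g_cy_{k+1})$. When all slices have been treated, the density still vanishes outside $C_k$. By \eqref{e:R} and (U), the block $\mathsf R_k$ then takes its conditional expectation given $(\omega_k,z_k,y_{k+1})$. By (H), the outcome on each slice is $f_c+(H_{k+1}g_c)y_{k+1}$.

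Thus the round produces a density of the same form, and it acts as $M_hL$ with the operator $H_{k+1}$ in place of the number $h$. This operator acts on the first factor of $\mathcal H_k\otimes\mathcal L_{N_k}$, so it can be substituted in any polynomial identity in $h$. Start from $gy_k=g\otimes\chi$, with $g\in\mathcal H_k\cap E$. By \eqref{e:p}, the density $F$ after $N_k$ rounds satisfies
\[
\E[y_kF\,|\,\omega_k]=-G_k(H_{k+1})g .
\]
The last block $\mathsf B_k$ multiplies this quantity by $-\sigma_k$. By (H) the result is $H_kg$, and \eqref{e:rec} is proved.

\subsection{Step 8. The recursion has no solution}
We complexify the spaces $\mathcal H_k$. We also let each $H_k$ act on $\mathcal H_1$, separately for each value of $(\sigma_1,\dots,\sigma_{k-1})$. Let $\one\in\mathcal H_1$ be the constant function. We shall prove that for every $k\geq 2$
\begin{equation}\label{e:two}
\|H_1^2\one-\one\|\le\tfrac14,\qquad
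\|H_1\one-\sigma_1\cdots\sigma_{k-1}H_k\one\|\le\tfrac14 .
\end{equation}

We first look at the scalar recursion. Fix $j>k$ and $h\in\D$, and define
\[
h_j=h,\qquad h_l=\sigma_lG_l(h_{l+1})\quad\text{for }l<j,
\]
where the $\sigma_l$ are independent uniform signs. Call $h_l$ \emph{settled} if its distance from $\{1,-1\}$ is at most $\delta_l$. Property (G) has two consequences.

First, if $h_{l+1}$ is within $\delta_{l+1}$ of $e\in\{\pm1\}$, then $h_l$ is within $\delta_l$ of $\sigma_le$. Therefore, if $h_k$ is settled, both quantities
\begin{equation}\label{e:q}
h_1^2-1\qquad\text{and}\qquad h_1-\sigma_1\cdots\sigma_{k-1}h_k
\end{equation}
have modulus at most $2\delta_1=\frac14$. In any case their modulus is at most $2$.

Second, if $h_l$ is not settled, then $h_{l+1}$ is not settled and has positive real part. For $l+1<j$ the variables $h_{l+1}$ and $-h_{l+1}$ have the same law, because $\sigma_{l+1}$ is independent of $h_{l+2}$. So the probability that $h_l$ is not settled is at most half of the corresponding probability for $h_{l+1}$. Hence $h_k$ fails to be settled with probability at most $2^{k+1-j}$.

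Let $q(\sigma,h)$ be either of the quantities \eqref{e:q}, where $\sigma=(\sigma_1,\dots,\sigma_{j-1})$. It is a polynomial in $h$, and we have shown that
\[
\E_\sigma|q(\sigma,h)|^2\le\tfrac1{16}+2^{k+3-j}\qquad\text{for every }h\in\D .
\]
We now use the dilation theorem of Sz.-Nagy \cite{Na}: for a contraction $H$ of a Hilbert space there is a unitary operator $V$ on a larger space such that $H^n$ is the compression of $V^n$ for all $n\ge0$. Apply it to $H_j$ on $\mathcal H_j$, and let $\mu$ be the spectral measure of $V$ at the vector $\one$. This is a probability measure on the unit circle, and $\|p(H_j)\one\|_{\mathcal H_j}^2\le\int|p|^2d\mu$ for every polynomial $p$. It does not depend on $\sigma$. Hence
\[
\|q(\sigma,H_j)\one\|^2_{\mathcal H_1}=\E_\sigma\|q(\sigma,H_j)\one\|^2_{\mathcal H_j}
\le\int\E_\sigma|q(\sigma,h)|^2\,d\mu(h)\le\tfrac1{16}+2^{k+3-j}.
\]
By \eqref{e:rec}, substituting $H_j$ for $h$ turns $h_l$ into $H_l$. So $q(\sigma,H_j)\one$ is one of the two vectors in \eqref{e:two}, and letting $j\to\infty$ proves \eqref{e:two}.

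The first inequality in \eqref{e:two} gives $\|H_1\one\|\ge\|H_1^2\one\|\ge\frac34$. On the other hand $H_k\one$ does not depend on $\sigma_{k-1}$. Thus $\sigma_1\cdots\sigma_{k-1}H_k\one$ is orthogonal to all functions of $(\xi,\sigma_1,\dots,\sigma_{k-2})$. Its norm is at most one, so it tends weakly to zero as $k\to\infty$. The second inequality then gives $\|H_1\one\|\le\frac14$. This contradiction proves Proposition \ref{p:key} for $d=2$.

\subsection{Step 9. Higher dimensions, Theorem \ref{t:main} and Corollary \ref{c:main}}
For $d>2$ we multiply all cells and sets by $\T^{d-2}$ and include the new variable $x'\in\T^{d-2}$ in $\xi$. The product of a solution with a bounded function of $x'$ is again a solution, so (C2) holds also for sets which depend on $x'$. Nothing else in Steps 5 to 8 changes.

If $S$ were a selection principle on the time shifts of $b$, the maps $T_{s,t}=S^{b(s+\cdot)}_{t-s}$ would satisfy (T1). Properties (T2), (T3) and (T4) would follow from (S2), (S1) and (S3) respectively. This contradicts Proposition \ref{p:key} and proves Theorem \ref{t:main}(iii). For Lipschitz fields, transport along the flow is a selection principle. The proof of Theorem \ref{t:main} is complete.

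In Corollary \ref{c:main}(i), the operators $T^n_{s,t}$ are linear contractions of $L^2$ and satisfy (T3). Both properties pass to the weak limit, and so does the weak form of the equation. Hence the limit satisfies (T1), (T3) and (T4), and it must violate (T2).

For part (ii), suppose that there is exactly one such measure $\eta$, and define
\[
(T_{s,t}\rho)(x)=\E_\eta\big[\rho(\gamma(s))\,\big|\,\gamma(t)=x\big].
\]
These are linear contractions of $L^2$. They satisfy (T1) because $\eta$ is carried by integral curves, and (T2) because it is Markov. Let $b(\cdot+\tau)=b$ on $[s,t]$. Take the restriction of $\eta$ to times before $s+\tau$, the shift by $\tau$ of its restriction to $[s,t]$, and its restriction to times after $t+\tau$. Join these three measures, conditionally independently given the positions at times $s+\tau$ and $t+\tau$. The result is carried by integral curves of $b$ and has Lebesgue marginals. As a concatenation of Markov measures it is Markov (see for instance \cite[Lemma 3.2]{Pi}). By uniqueness it equals $\eta$, which gives (T3) and contradicts Proposition \ref{p:key}.

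\subsection{Step 10. The autonomous field}
Let $b$ be our field on $\T^{d-1}$. It vanishes for $t$ near $0$ and $1$, so
\[
v(x_0,x)=(1,b(x_0,x))
\]
is a divergence-free field on $\T\times\T^{d-1}$, of class $C^\alpha$ for all $\alpha<1$. Suppose that a semigroup $S_t$ satisfies (S1$'$) and (S3). In case (b) we again take $E=L^\infty$. For an arc $J\subset\T$ write $[J]=J\times\T^{d-1}$. We have
\begin{equation}\label{e:slab}
\|S_r\theta-S_r\theta'\|_{L^p([J+r])}\le\|\theta-\theta'\|_{L^p([J])},
\end{equation}
with $p=2$ in case (a) and $p=1$ in case (b). In case (a), split $\theta-\theta'$ into its parts inside and outside $[J]$ and use the first half of (S1$'$). In case (b), the average in $x$ of any solution travels with speed one. Hence $\int_{[J+r]}S_r\theta=\int_{[J]}\theta$, and we argue as in \eqref{e:CT}.

Let $s<t$ be rest times. Choose an open interval $J\ni s$ so short that the closures of $J$ and $J+t-s$ consist of rest times. Regard a datum $\rho(x)$ as a function on $\T^d$. Near $[J]$ the field is constant, so $S_\varepsilon\rho=\rho$ on $[J]$ for all small $\varepsilon>0$. By \eqref{e:slab},
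\[
S_{r+\varepsilon}\rho=S_rS_\varepsilon\rho=S_r\rho\qquad\text{on }[J+r],\text{ for every }r\ge0 .
\]
Consequently there is a single function $\bar\rho(x_0,x)$ which agrees with $S_r\rho$ on $[J+r]$ for every $r\in[0,t-s]$. It is a steady solution for $v$, that is,
\[
\partial_{x_0}\bar\rho+\dv_x(b\,\bar\rho)=0 .
\]
It also belongs to $L^\infty_{x_0}L^2_x$. In case (a) this follows from \eqref{e:slab} applied to short subintervals of $J$, and in case (b) from the comparison with constants. So $\bar\rho$ is a solution for $b$, with $x_0$ as time. It equals $\rho$ on $[J]$ and does not depend on $x_0$ on $[J+t-s]$. We define $T_{s,t}\rho$ to be its value there. Equivalently, $T_{s,t}\rho$ is the value of $S_{t-s}\rho$ for $x_0$ near $t$.

Property (T1) holds by construction. Property (T2) follows from the semigroup law and \eqref{e:slab}. Property (T4) is inherited from (S3), the energy inequality being a case of \eqref{e:slab}. Finally, in the situation of (T3), take $J$ so short that the closures of $J+\tau$ and $J+\tau+t-s$ also consist of rest times. Up to time $t-s$, the integral curves from the support of $\rho\one_{[J]}$ stay in a closed slab, in a neighborhood of which $v(x_0+\tau,x)=v(x_0,x)$. The second half of (S1$'$), together with \eqref{e:slab}, gives $T_{s+\tau,t+\tau}\rho=T_{s,t}\rho$. This contradicts Proposition \ref{p:key} and proves Theorem \ref{t:aut}.

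\end{document}
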